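# Which matrix weights have the prolate spheroidal property?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all smooth matrix weights on an interval for which time and band limiting admits a commuting symmetric differential operator whose order is independent of the cutoff and whose leading coefficient is not identically singular. No bispectrality is assumed. For these weights we obtain commuting operators with scalar leading coefficient, together with explicit bounds on the order. We also show that bispectrality is neither necessary nor sufficient. The failure of sufficiency was conjectured by Grünbaum, Pacharoni and Zurrián.

## 1. Results

A *weight* is a $C^\infty$ function $W$ on $(a,b)$, with finite moments, whose values are real symmetric positive definite $R\times R$ matrices. We use column vectors and let operators act on the left, which transposes the convention of [GPZ]. For $\Omega\in(a,b)$ put
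$$\langle f,g\rangle=\int_a^b g^TWf\,dx,\qquad \langle f,g\rangle_\Omega=\int_a^\Omega g^TWf\,dx .$$
Let $V_N$ be the space of vector polynomials of degree at most $N$, and $\chi_N$ the orthogonal projection onto it. Let $\chi_\Omega$ be multiplication by the indicator of $(a,\Omega)$. The time-band limiting operators are $\chi_\Omega\chi_N\chi_\Omega$ and $K=\chi_N\chi_\Omega|_{V_N}$.

Let $\mathcal T=\mathbb R[x]^R+C_c^\infty(\mathbb R,\mathbb R^R)$. Call a differential operator $T$ with smooth real coefficients **$(N,\Omega)$-prolate** if it maps $\mathcal T$ into $L^2(W)$, is symmetric on $\mathcal T$ for both inner products, and preserves $V_N$. Such an operator commutes with each of $\chi_N$ and $\chi_\Omega$, hence with both time-band limiting operators.

There are always trivial examples, such as $W^{-1}\partial^{N+1}\eta\,\partial^{N+1}$ with $\eta\in C_c^\infty(a,\Omega)$. The problem is to keep the order bounded as $N$ grows.

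### Previous results

Grünbaum [G] found second order commuting operators for the scalar Hermite, Laguerre and Jacobi weights. Perline [P] introduced a construction that commutes with each projection separately.

The main theorem of [GPZ] treats matrix weights whose monic orthogonal polynomials are eigenfunctions, with eigenvalues $\Lambda_n$, of a symmetric second order operator $D$. It gives a second order prolate operator provided that, in the notation of [GPZ],
$$\big(M-x(\Lambda_{N+1}+\Lambda_N)\big)W(x)\ \text{ is symmetric for some constant matrix }M.\tag{H}$$
Eijsvoogel [E] verified (H) for several families of arbitrary size. He also reported computations indicating that it fails for a Hermite-type family of sizes 3 to 6.

The most general existence theorem I know is due to Casper, Grünbaum, Yakimov and Zurrián [CGYZ]. It covers self-adjoint bispectral Darboux transformations of a classical family times the identity matrix, under a nondegeneracy ("robustness") assumption. Exceptional and Dunkl polynomials are treated in [CGZ, CG]. All these results give sufficient conditions, and all start from bispectrality.

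### New results

Let $s\in\{0,1,2\}$ be the number of infinite endpoints of $(a,b)$, and put
$$\sigma(x)=\prod_{\text{finite endpoints }\zeta}(x-\zeta),\qquad p(x)=(x-\Omega)\sigma(x).$$
The *classical* scalar weights are $w=e^{-q}\prod_\zeta|x-\zeta|^{\alpha_\zeta}$. Here $\alpha_\zeta>-1$, and $q$ is a real polynomial of degree $s$ (a constant if $s=0$) that tends to $+\infty$ at the infinite endpoints.

Call a weight **admissible** if $W=wQ$, where $w$ is classical, $Q$ is a matrix polynomial, and $\det Q$ has no complex zeros other than finite endpoints.

**Theorem 1.** For any weight $W$ the following are equivalent.

1. There are $\Omega$ and $r\ge1$ such that, for infinitely many $N$, there is an $(N,\Omega)$-prolate operator $P\partial^r+\cdots$ with $\det P\not\equiv0$.
2. For some constant real invertible $C$, the weight $C^TWC$ is a direct sum of admissible weights.
3. There is $k\ge1$ such that, for all $N$ and $\Omega$, there is an $(N,\Omega)$-prolate operator $p(x)^k\partial^{2k}+\cdots$ with polynomial coefficients.

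For $R=1$ this characterizes the classical weights. The eigenspaces of the operator in (3) have dimension at most $2kR$. Diagonalizing it therefore splits $K$ into blocks whose size is bounded independently of $N$.

To bound the order, let $W=wQ$ be admissible. Call the finite endpoints and $\infty$ the *special points*. At a finite endpoint put $t=x-a$ or $t=b-x$, and $h=1$. At $\infty$ put $t=1/x$ and $h=s+1$. At each special point diagonalize
$$Q=G^T\operatorname{diag}(u_it^{e_i})\,G,\tag{1}$$
with $G$ and the $u_i$ real, rational, regular and invertible at $t=0$. The $e_i$ are the local Smith exponents of $Q$. Define
$$g_h(d)=\sum_{l\in\mathbb Z}\max(0,|d|-2h|l|),\qquad \kappa=\frac12\sum_{\text{special points}}\ \sum_{i<j}g_h(e_i-e_j).$$
Summing over the special points gives
$$\sum h=3,\qquad \sum\sum_i e_i=0,\tag{2}$$
the second because $\det Q$ has no other zeros. Since $g_h(d)\equiv d\pmod 2$, the number $\kappa$ is an integer.

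**Theorem 2.** Let $W$ be admissible.

(a) For all $N,\Omega,k$, the $(N,\Omega)$-prolate operators of order at most $2k$ with polynomial coefficients form a space of dimension at least
$$Rk+\tfrac12R(R+1)-\kappa .$$
There is always one of positive order at most $2\lfloor\kappa/R\rfloor+2$.

(b) For $N\ge N_0(W)$ and every $\Omega$, there is one of the form $p^k\partial^{2k}+\cdots$ with
$$1\le k\le k_*:=(\kappa+1)\big(1+\tfrac12R(R-1)\big)^{R-1}.$$

For the Gegenbauer weight of [GPZ, §4.2] we have $\kappa=2$. Part (a) with $k=1$ gives dimension at least 3, matching the operators $I,T_1,T_2$ found there. The Hermite-type weights of [E] are $e^{-x^2}L\operatorname{diag}(t_j)L^T$ with $L$ a unipotent matrix polynomial. They are admissible for all sizes and parameters.

Call $W$ *bispectral* if its orthogonal polynomials are eigenfunctions, with matrix eigenvalues, of a differential operator of positive order.

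**Theorem 3.**

(a) Let $W=e^{-x^2-2x}\begin{pmatrix}e^{4x}+x^2&x\\x&1\end{pmatrix}$ on $\mathbb R$, the bispectral weight of [GPZ, §4.5]. Let $T$ have order at most $N$ and smooth coefficients on $(-\infty,\Omega)$. If $T$ is symmetric on $\mathcal T$ for $\langle\,,\rangle_\Omega$ and commutes with $\chi_\Omega\chi_N\chi_\Omega$, then $T$ is a constant scalar.

(b) The weight $W=\begin{pmatrix}1+x^2&x\\x&1\end{pmatrix}$ on $(-1,1)$ is not bispectral. Yet for all $N,\Omega$ it has a prolate operator of positive order at most 4.

For $N\ge2$, part (a) proves the nonexistence of a second order operator conjectured in [GPZ].

We do not determine the least possible order for each weight. The necessity part of Theorem 1 does not cover operators with identically singular leading coefficient.

The existence proof develops the dimension-counting idea of [GY, CY, CGYZ]. Here the count is made locally, which removes the need for a Darboux transformation.

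## 2. Tools

For $A=\sum F_j\partial^j$ put $A^*=\sum(-\partial)^jF_j^T$ and $A^\dagger=W^{-1}A^*W$. An operator of order at most $N$ is determined by its action on $V_N$. It has polynomial coefficients if it preserves $V_N$. The *index* of a linear map is $\dim\ker-\dim\operatorname{coker}$.

Let $A=P\partial_t^r+\cdots$ have $R\times R$ coefficients holomorphic near $0$, with $\ell=\operatorname{ord}_0\det P<\infty$. We use three standard facts.

**Formal solutions** [vdPS, Chs. 3, 5, 7]. Let $\mathcal U$ be the ring of finite sums of terms $e^{q}t^\gamma(\log t)^jf$. Here $\gamma\in\mathbb C$, $f\in\mathbb C((t))$, and $q$ is a linear combination of negative rational powers of $t$.

- The solutions of $A$ in $\mathcal U^R$ form a space of dimension $rR$, graded by $q$ and by $\gamma\bmod\mathbb Z$.
- The *exponential parts* $q$ are permuted by a change of branch. Those of $A^*$ are their negatives.
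- For each $q$ and each ray there is a true solution $e^qt^\gamma(v+o(1))$ with $v\ne0$.
- The irregularity $\operatorname{Irr}A$ is the sum, with multiplicity, of the degrees of the $q$ in $1/t$, where $\deg0=0$. If it vanishes, $A$ is *regular singular*: power series solutions converge, and a fundamental matrix and its inverse have moderate (at most power) growth.

**Index theorem** [Ko, M]. The index of $A$ on $\mathbb C\{t\}^R$ is $rR-\ell$. Its index on $\mathbb C[[t]]^R$ is $rR-\ell+\operatorname{Irr}A$.

**Picard–Vessiot theory** [vdPS, Chs. 1–3]. The Picard–Vessiot ring of a system over $\mathbb C(x)$ embeds in $\mathcal U$, with $t=1/x$. The Galois invariants in its fraction field are the rational functions. Each finite-dimensional Galois-stable subspace is the solution space of a scalar equation over $\mathbb C(x)$.

The first lemma adapts Komatsu's count of hyperfunction solutions.

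**Lemma 1.** Let $A$ be as above, and let $U$ be smooth, invertible and integrable on $(0,\epsilon)$. Suppose
$$\int_0^\epsilon(Ag)^TUf\,dt=\int_0^\epsilon g^TUAf\,dt\qquad\text{for all } f,g\in C_c^\infty((-\epsilon,\epsilon),\mathbb C^R).$$
Then $\ell\ge rR/2$. If equality holds, then $A$ is surjective on $\mathbb C\{t\}^R$ and is regular singular. Moreover, in that case, continuation around $0$ changes any solution of $A^*u=0$ by an element of $US$, where $S=\ker(A|\mathbb C\{t\}^R)$.

*Proof.* Let $\mathcal O=\mathbb C\{t\}^R$. Let $\mathcal O'$ be the space of germs of holomorphic vector functions on a disc slit along the positive axis. On $\mathcal O'$, the operator $A^*$ is surjective with kernel of dimension $rR$. By the index theorem, its kernel on $\mathcal O'/\mathcal O$ has dimension $\ell$.

For $f\in S$ take a cutoff $\eta$ of small support, equal to 1 near $0$, and put $\mu=1_{t>0}U\eta f$. By hypothesis $A^*\mu=1_{t>0}UA(\eta f)$, which vanishes near $0$. The Cauchy transform commutes with differentiation. Modulo $\mathcal O$, it also commutes with holomorphic multipliers. Hence
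$$u_f(z)=\int\frac{\mu(t)}{t-z}\,dt$$
satisfies $A^*u_f\in\mathcal O$. Its jump across the slit is $2\pi i\,Uf$, so $f\mapsto u_f\bmod\mathcal O$ is injective. Therefore
$$rR-\ell\le\dim S\le\ell .$$

If $\ell=rR/2$, both inequalities are equalities. The first gives surjectivity. The second shows that every solution of $A^*u=0$ in $\mathcal O'$ lies in some $u_f+\mathcal O$, which gives the assertion about continuation. It also shows that every solution is $O(1/|t|)$ on every ray off the slit. A nonzero exponential part would give exponential growth on an open set of rays, so $\operatorname{Irr}A=\operatorname{Irr}A^*=0$. ∎

**Lemma 2.** If an operator of order $n$, with coefficients analytic near $\Omega$, commutes with $\chi_\Omega$ in the sense of distributions, then its leading coefficient vanishes at $\Omega$ to order at least $\lceil n/2\rceil$. Conversely, if $F$ is smooth and vanishes to that order, then $\partial^{\lfloor n/2\rfloor}F\partial^{\lceil n/2\rceil}$ commutes with $\chi_\Omega$.

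*Proof.* Each scalar entry $B$ of the operator commutes with $\chi_\Omega$, and so does $B^*$. Apply Lemma 1 to $B^*B$ with $U=1$.

For the converse, $F$ kills the delta terms produced by the inner derivatives. The resulting function vanishes at $\Omega$ to order $\lceil n/2\rceil$, so the outer derivatives produce none. ∎

The next lemma is a sign argument of the kind familiar for scalar concentrated polynomials; compare [GS].

**Lemma 3.** Every eigenvector $\varphi$ of $K$ has degree exactly $N$ and satisfies $\varphi(\Omega)\ne0$.

*Proof.* The eigenvalue $\mu$ lies in $(0,1)$, and $\int(\chi_\Omega-\mu)g^TW\varphi=0$ for all $g\in V_N$. If $\deg\varphi<N$, take $g=(x-\Omega)\varphi$. If $\varphi(\Omega)=0$, take $g=\varphi/(x-\Omega)$. Either choice contradicts $(\chi_\Omega-\mu)(x-\Omega)<0$ for $x\neq\Omega$. ∎

**Lemma 4.** Let $A$ be a differential operator with coefficients in $M_R(\mathbb C[[t]])$. Suppose $A-\lambda$ has $t$-adically dense range in $\Lambda=\mathbb C[[t]]^R$ for every $\lambda\in\mathbb C$.

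(a) $A$ has $R$ eigenvectors in $\Lambda$ that are independent over $\mathbb C((t))$.

(b) Every $Z\in M_R(\mathbb C((t)))$ commuting with $A$ has entries in $\mathbb C[[t]]$.

*Proof.* (a) We use the countability argument from Dixmier's form of Schur's lemma. Let $\mathcal M$ be the space of functionals depending on finitely many Taylor coefficients. It has countable dimension, and its full dual is $\Lambda$. By hypothesis it is a torsion-free $\mathbb C[A]$-module under transposition.

If $0\ne\phi\in\mathcal M$ killed all eigenvectors, then $\phi\in(A-\lambda)\mathcal M$ for every $\lambda$. The uncountably many elements $(A-\lambda)^{-1}\phi$ would be linearly independent, which is impossible. In particular the values of the eigenvectors at $0$ span $\mathbb C^R$.

(b) The space $\Lambda'=\{f\in\Lambda:Zf\in\Lambda\}$ is $A$-invariant and contains some $t^j\Lambda$. Thus every $A-\lambda$ is surjective on the finite-dimensional space $\Lambda/\Lambda'$. That space must be zero. ∎

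## 3. Existence

Let $W=wQ$ be admissible. Then $\dagger$ preserves the real rational differential operators, and also those with poles only at special points. Put
$$\rho_n=\tfrac12R\big(R+(-1)^n\big).$$

### 3.1. Local operators

At a finite endpoint put $\omega=w$. At $\infty$ put $\omega=t^{-2N-2}w(1/t)$, and represent an operator $A$ by $x^{-N}Ax^N$ written in the variable $t$. In each case $\dagger$ becomes the formal adjoint for $\omega Q\,dt$. It depends on $\omega$ only through the rational function $\omega'/\omega$. This has a pole of order at most $h$ at $t=0$, and exactly $h$ if $h>1$.

For a special point $\zeta$, let $\mathcal A_\zeta$ consist of the real rational operators $A$ such that $A$ and $A^\dagger$, so represented, have no pole at $t=0$. If $\zeta$ is finite, we also require $\langle Af,g\rangle=\langle f,A^\dagger g\rangle$ for smooth $f,g$ supported near $\zeta$. Then $\mathcal A_\zeta$ is a $\dagger$-stable algebra.

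Write $\operatorname{val}$ for the order at $t=0$, and put
$$\varepsilon_n(d)=\min\{|d-hl|:\ l=-n,-n+2,\dots,n\}.$$

**Lemma 5.** Let $F$ be a real rational matrix with $F^T=(-1)^nF$. Suppose that, with $G$ as in (1),
$$\operatorname{val}\,(G^{-T}FG^{-1})_{ij}\ge\tfrac12\big(hn+e_i+e_j+\varepsilon_n(e_i-e_j)\big).\tag{3}$$
Then $\mathcal A_\zeta$ contains an operator $A=A^\dagger=Q^{-1}F\partial_t^n+\cdots$.

*Proof.* Work in the diagonal frame (1). The units $u_i$ contribute only regular multipliers to adjoints. Let $H_e$ denote scalar functions with weight $\omega t^e$. The maps
$$1:H_e\to H_{e+1},\qquad \partial_t:H_e\to H_{e+h}$$
have adjoints $t$ and $-t^h\partial_t+\cdots$, which have no poles.

Put $d=e_i-e_j$, and let $l$ attain $\varepsilon_n(d)$. Compose $(n+l)/2$ derivatives, $(n-l)/2$ adjoints of derivatives, and $|d-hl|$ copies of either $1$ or $t$, to obtain a map $H_{e_j}\to H_{e_i}$. Perform the steps that raise $e$ first. At a finite endpoint all intermediate $e$ are then nonnegative, so no boundary terms arise.

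The composite has order $n$ and leading coefficient $\pm t^v$, where
$$v=\tfrac12h(n-l)+\max(0,hl-d)=\tfrac12\big(hn-d+\varepsilon_n(d)\big).$$
Thus $v+e_i$ is the right side of (3). Placing regular multiples of these composites in the entries $(i,j)$ gives $A\in\mathcal A_\zeta$ with leading coefficient $Q^{-1}F$. The operator $(A+A^\dagger)/2$ has the same leading coefficient. ∎

### 3.2. Proof of Theorem 2(a)

Let $\mathcal G_k$ be the space of operators $A=A^\dagger$ of order at most $2k$ that have polynomial coefficients and lie in every $\mathcal A_\zeta$. They are symmetric on $\mathcal T$. The condition at $\infty$ shows that they preserve $V_N$.

Let $X_n$ be the space of real rational matrices with $F^T=(-1)^nF$. Let $X_n^0$ be the subspace with poles only at special points. Let $L_{n,\zeta}\subset X_n$ consist of the $F$ for which the leading term $Q^{-1}F\partial_x^n$, rewritten in $t$, satisfies (3). Consider the map
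$$X_n^0\longrightarrow\bigoplus_\zeta X_n/L_{n,\zeta}.\tag{4}$$

If each $L_{n,\zeta}$ consisted of the matrices regular at $\zeta$, partial fractions would give index $\rho_n$. Raising the required valuation of one independent entry by one lowers the index by one. The relation $\partial_x=-t^2\partial_t$ lowers all required valuations at $\infty$ by $2n$. By (2), the index of (4) is therefore
$$\iota_n=\rho_n\Big(1+\frac n2\Big)-\frac12\sum_\zeta\sum_{i<j}\varepsilon_n(e_i-e_j).$$

Use Lemma 5 to lift each $L_{n,\zeta}$ linearly to symmetric elements of $\mathcal A_\zeta$. Let $\mathcal L_\zeta$ be the sum of these lifts over $n\le2k$. Let $\mathcal S$ be the space of rational $A=A^\dagger$ of order at most $2k$, and $\mathcal S^0$ the subspace with poles only at special points.

The map $\mathcal S^0\to\bigoplus_\zeta\mathcal S/\mathcal L_\zeta$ is filtered by order, with graded pieces (4). Its kernel lies in $\mathcal G_k$. Additivity of the index gives
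$$\dim\mathcal G_k\ge\sum_{n=0}^{2k}\iota_n .$$

Now let $A=A^\dagger$ have smooth coefficients near $\Omega$. For $f,g$ supported near $\Omega$ put
$$\beta_A(f,g)=\langle Af,g\rangle_\Omega-\langle f,Ag\rangle_\Omega .$$
This depends only on the jets of $f,g$ at $\Omega$, so it extends to all smooth $f,g$. It vanishes exactly when $A$ commutes with $\chi_\Omega$.

Let $\mathcal F_k$ be the space of all these forms with $\operatorname{ord}A\le2k$. Starting at the highest order, subtract from $A$ the symmetrizations of the operators $W^{-1}\partial^{\lfloor n/2\rfloor}F\partial^{\lceil n/2\rceil}$ given by Lemma 2. At order $n$, only $\lceil n/2\rceil$ Taylor coefficients remain. Hence
$$\dim\mathcal F_k\le\sum_{n=0}^{2k}\rho_n\lceil n/2\rceil .$$

From the definition of $\varepsilon_n$,
$$\varepsilon_0(d)=|d|,\qquad\varepsilon_{2l-1}(d)+\varepsilon_{2l}(d)=h+2\max(0,|d|-2hl)\quad(l\ge1).$$
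So $\sum_{n\le2k}\varepsilon_n(d)\le hk+g_h(d)$. Using $\sum h=3$, we obtain
$$\begin{aligned}\dim\mathcal G_k-\dim\mathcal F_k&\ge(k+1)\rho_0+\tfrac12k\rho_1-\tfrac32k\rho_1-\kappa\\&=Rk+\rho_0-\kappa.\end{aligned}\tag{5}$$

The kernel of the map $\mathcal G_k\to\mathcal F_k$, $A\mapsto\beta_A$, consists of prolate operators. Those of order zero are constant matrices symmetric for $W(\Omega)$, and they span at most $\rho_0$ dimensions. There is therefore one of positive order as soon as $Rk>\kappa$. ∎

### 3.3. A sharper count

Let $\mathcal C$ be the $\dagger$-stable algebra of operators with real polynomial coefficients that lie in every $\mathcal A_\zeta$ and commute with $\chi_\Omega$. Let $\mathcal C_k$ be its part of order at most $2k$, with $\mathcal C_{-1}=0$. Let $\mathcal C_k^\pm$ be the subspaces where $A^\dagger=\pm A$. The kernel just considered is $\mathcal C_k^+$.

**Lemma 6.** If $2k-2\le N$, then $\dim\mathcal C_k^+-\dim\mathcal C_{k-1}^-\ge Rk+\rho_0-\kappa$.

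*Proof.* Let $(\varphi_i)$ be an orthonormal basis of $V_N$. Each $B\in\mathcal C_{k-1}^-$ is skew on $V_N$ and commutes with $K$. Define a functional on $\mathcal F_k$ by
$$\lambda_B(\beta)=\sum_i\beta(B\varphi_i,\varphi_i).$$
For $A\in\mathcal G_k$ we have $\lambda_B(\beta_A)=\operatorname{tr}((KA-AK)B)=0$. By (5), it suffices to prove that $B\mapsto\lambda_B$ is injective.

The operator $\nabla=\partial+\frac12W^{-1}W'$ satisfies $\nabla^\dagger=-\nabla$. So $A=\nabla B+B\nabla$ satisfies $A^\dagger=A$ and has order less than $2k$. Put $(f,g)=g(\Omega)^TW(\Omega)f(\Omega)$. Integration by parts gives
$$\beta_A(f,g)=(Bf,g)-(f,Bg).$$
Since $B$ is skew on $V_N$, it follows that $\lambda_B(\beta_A)=-2\sum_i(B\varphi_i,B\varphi_i)$.

If $\lambda_B=0$, every element of the $K$-invariant space $BV_N$ therefore vanishes at $\Omega$. Lemma 3 gives $BV_N=0$. As $\operatorname{ord}B\le N$, we conclude that $B=0$. ∎

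**Lemma 7.** For $N\ge N_0(W)$, every nonzero $A=P\partial^n+\cdots\in\mathcal C_{k_*}$ has even order $n=2j$, and $(P/p^j)(\Omega)$ is finite and nonzero. If this value is $I$, then $P=p^jI$.

*Proof.* At a special point, let $\widetilde P$ be the leading coefficient in the variable $t$ and the frame (1). We claim that
$$2\operatorname{val}\widetilde P_{ij}+e_i-e_j\ge hn.\tag{6}$$
The coordinate projections of this frame belong to $\mathcal A_\zeta$, so the $(i,j)$ entry $B$ of $A$ does too. If $\widetilde P_{ij}\ne0$, then $B^\dagger B$ is a scalar operator of order $2n$ without poles, symmetric for $\omega_j=\omega u_jt^{e_j}$. Its leading coefficient has valuation $v$ equal to the left side of (6). There are three cases.

*Finite endpoint.* Lemma 1 gives $v\ge n$.

*Infinity, $h=1$.* After conjugating by a unit power series, we may assume $\omega_j=t^\gamma$, where $\gamma=-2N+O(1)$. Write
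$$B^\dagger B=\sum_{l\ge-M}t^lc_l(t\partial_t),\qquad c_{-M}\neq0,\quad\deg c_l\le2n.$$
Then $v\ge2n-M$, so we may assume $M>0$. Absence of poles makes $c_{-M}$ vanish at $0,\dots,M-1$. In particular $M\le2n$. Symmetry gives $c_{-M}(z)=c_{-M}(M-1-\gamma-z)$. For large $N$ this supplies $M$ further zeros. Hence $M\le n$ and $v\ge n$.

*Infinity, $h>1$.* Give $t$ weight $1$ and $\partial_t$ weight $-h$. The associated graded algebra is commutative. Write the lowest weight part of $B^\dagger B$ as $t^{-M}\phi(\xi)$, where $\xi=t^h\partial_t$ and $\deg\phi\le2n$. Then $v\ge2hn-M$. Absence of poles makes $\phi$ vanish at $0$ to order at least $M/h$. We have $\omega_j'/\omega_j=ct^{-h}+\cdots$ with $c\ne0$, so symmetry gives $\phi(\xi)=\phi(-\xi-c)$. Hence $M\le hn$ and $v\ge hn$.

This proves (6). Now consider
$$\tau=\operatorname{tr}(Q^{-1}P^TQP).$$
It is nonzero by positivity. By (6), it is a polynomial divisible by $\sigma^n$, of degree at most $4n-(s+1)n=(3-s)n$. By Lemma 2 it is also divisible by $(x-\Omega)^{2\lceil n/2\rceil}$. Thus $n=2j$ and $\tau$ is a nonzero constant times $p^n$. It follows that $(P/p^j)(\Omega)\ne0$.

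The matrix $P-p^jI$ satisfies the same valuation bounds. By the same argument it is zero if $(P/p^j)(\Omega)=I$. ∎

### 3.4. Proof of Theorem 2(b)

Take $N_0\ge2k_*$, and choose coordinates with $W(\Omega)=I$. For $j\le k_*$, let $\mathcal B_j$ be the space of values $(P/p^j)(\Omega)$, where $P$ is the coefficient of $\partial^{2j}$ in an element of $\mathcal C_j$. By Lemma 7, $\mathcal B_j\cong\mathcal C_j/\mathcal C_{j-1}$, and $\dagger$ corresponds to transposition. Also $\mathcal B_i\mathcal B_j\subset\mathcal B_{i+j}$ when $i+j\le k_*$.

Since $\dim\mathcal B_k^-\le\rho_1$, Lemma 6 gives
$$\sum_{j=0}^k(\dim\mathcal B_j^+-\dim\mathcal B_j^-)\ge R(k+1)-\kappa\qquad(k\le k_*).\tag{7}$$
By Lemma 7 and symmetrization, it suffices to show that $I\in\mathcal B_j$ for some $1\le j\le k_*$. Suppose not.

Put $\kappa_i=(\kappa+1)(1+\rho_1)^i-1$. We construct commuting symmetric matrices $S_1,S_2,\dots$ such that:

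- the unital algebra $\mathcal D_i$ generated by $S_1,\dots,S_i$ has dimension at least $i+1$;
- (7) holds with $\kappa_i$ in place of $\kappa$ for the subspaces $\mathcal B_{j,i}\subset\mathcal B_j$ of matrices commuting with $\mathcal D_i$.

This holds for $i=0$. Suppose it holds for some $i\le R-1$. Simultaneous diagonalization gives $\dim\mathcal D_i\le R$. Take $k=\kappa_i+1\le k_*$.

If $\mathcal B_{j,i}^+\subset\mathcal D_i$ for all $j\le k$, then the sum in (7) is at most $R+k(R-1)$, because $I\notin\mathcal B_j$ for $j\ge1$. This is less than $R(k+1)-\kappa_i$. So there is $S_{i+1}\in\mathcal B_{l,i}^+\setminus\mathcal D_i$ with $l\le\kappa_i+1$.

Put $d_j^\pm=\dim(\mathcal B_{j,i}^\pm/\mathcal B_{j,i+1}^\pm)$. The map $X\mapsto[S_{i+1},X]$ takes symmetric matrices to skew ones. Its image meets its kernel trivially, since it is diagonalizable. Therefore $d_j^+\le\rho_1$, and $d_j^+\le d_{j+l}^-$ when $j+l\le k_*$. For every $k\le k_*$ it follows that
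$$\sum_{j\le k}(d_j^+-d_j^-)\le l\rho_1\le\kappa_{i+1}-\kappa_i .$$
This completes the induction. But then $\dim\mathcal D_R\ge R+1$, a contradiction. ∎

**Proof of (2)⇒(3) in Theorem 1.** Consider one admissible summand. For $N\ge N_0$ use Theorem 2(b). For $N<N_0$, take the operator for $N_0$ and substitute it into its own characteristic polynomial on $V_{N_0}$. The result kills $V_N$, so it is prolate, and its leading term is a power of $p\,\partial^2$.

Only finitely many orders occur. Raise the operators to powers to obtain a common order, and take the direct sum over the summands. ∎

The implication (3)⇒(1) is immediate.

## 4. Necessity

Assume (1) of Theorem 1.

**Step 1: reductions.** For $N\ge r$ the given operators have polynomial coefficients. Replace them by their squares. Then $r=2k$, and $WP$ is definite outside a finite set.

These properties pass to diagonal blocks when $W$ is a direct sum. We may therefore assume that $W$ is *irreducible*: no nontrivial splitting of $\mathbb R^R$ is orthogonal for all $W(x)$. Then
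$$\text{a constant complex matrix } Z \text{ with } WZ \text{ symmetric is scalar.}\tag{8}$$
Indeed, the eigenspaces of its real part, or of its imaginary part, would otherwise split $W$. We must show that $W$ is admissible.

Let $T=T^\dagger=P\partial^r+F\partial^{r-1}+\cdots$ with $\det P\not\equiv0$, and put $\Gamma=P^{-1}F/r$. Let $Z$ be any matrix function commuting with $T$. Comparing the two highest coefficients in $WT=T^*W$ and in $ZT=TZ$ gives
$$(WP)'=WP\,\Gamma+\Gamma^TWP,\qquad Z'=[Z,\Gamma].\tag{9}$$

Fix one of the given operators, with data $P_0,\Gamma_0$. On any subinterval avoiding a certain finite set, (9) gives $WP_0=\pm Y^TY$, where $Y$ is a real fundamental matrix of $Y'=Y\Gamma_0$. Fix one such interval, and let $\mathcal P$ be the Picard–Vessiot ring generated by $Y$ there. It contains the entries of $W$ and $W^{-1}$.

Embed $\mathcal P$ in $\mathcal U$, with $t=1/x$. All the exponents $\gamma$ occurring in $\mathcal P$ lie in a countable group $\Sigma$ with $\mathbb Z\subset\Sigma\subset\mathbb C$.

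**Step 2: every exponential part occurring in $W$ has degree at least $s$.** Assume $s\ge1$. Since $W$ has finite moments, every row solution of $y'=y\Gamma_0$ satisfies $\int|x|^n|y|^2<\infty$ near an infinite endpoint, for all $n$. So every branch of every exponential part $q=\sum c_\theta x^\theta$ of this system has $\operatorname{Re}q\to-\infty$ on that half-axis.

Let $\theta$ be the largest exponent for which $\operatorname{Re}(c_\theta x^\theta)$ is nonzero there on some branch. These real parts are nonpositive on all branches, so their average over the branches is negative. The average would vanish for nonintegral $\theta$. Hence $\theta$ is the largest integer with $\operatorname{Re}c_\theta\ne0$, and $\operatorname{Re}q\sim(\operatorname{Re}c_\theta)x^\theta$.

If $s=2$, this holds on both half-axes, so $\theta$ is even. In either case $\operatorname{Re}q\le-c|x|^s$ for large $|x|$, with $c>0$. The exponential parts of $W=\pm Y^TYP_0^{-1}$ are sums of two such $q$, which proves the claim.

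**Step 3: a nonintegral cutoff.** Write the operator belonging to $N\ge r$ as
$$T(x^zv)=\sum_jx^{z+j}c_j(z)v,\qquad\deg c_j\le r.$$
Since $T$ preserves $V_N$, we have $c_j(N-i)=0$ for $0\le i<\min(j,N+1)$. So $c_j=0$ for $j>r$.

All the given operators with $N\ge r$ thus lie in one finite-dimensional space. It consists of the polynomial operators of order at most $r$ that raise degree by at most $r$ and are symmetric on $\mathcal T$ for both inner products. On this space consider the linear equations
$$c_j(\nu-i)=0\qquad(0\le i<j\le r).\tag{10}$$
Their coefficients are polynomials in $\nu$. Their rank is maximal for all but finitely many $\nu$, hence at one of the given $N$. By Cramer's rule, the operator for that $N$ extends to a family of solutions rational in $\nu$.

We can therefore fix a real $\nu$ with $2\nu\notin\Sigma$, and a solution $T=P\partial^r+F\partial^{r-1}+\cdots$ of (10) with $\det P\not\equiv0$. From now on $T$ denotes this operator.

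Put $\Lambda=\mathbb C[[t]]^R$. By (10), $T$ preserves $x^\nu\Lambda$. Equivalently, $x^{-\nu}Tx^\nu$ has no pole at $t=0$. Taking adjoints, with $dx=-t^{-2}dt$, shows that $T^*$ preserves $x^{-\nu-2}\Lambda$.

**Step 4: counting the zeros of $\det P$.** Put $m=kR$. For $\lambda\in\mathbb C$ let
$$S(\lambda)=\ker(T-\lambda\,|\,x^\nu\Lambda),\qquad S^*(\lambda)=\ker(T^*-\lambda\,|\,x^{-\nu-2}\Lambda).$$
By the index theorem, both operators have index
$$\delta=\deg\det P-2m+\operatorname{Irr}_\infty(T-\lambda).$$

Both $S(\lambda)$ and $W^{-1}S^*(\lambda)$ lie in the $2m$-dimensional formal solution space of $T-\lambda$. They involve powers of $x$ from the disjoint cosets $\nu+\Sigma$ and $-\nu+\Sigma$. Each has dimension at least $\delta$, so $\delta\le m$.

By Step 2, $W$ maps solutions of $T-\lambda$ with exponential parts of degree less than $s$ injectively to solutions of $T^*-\lambda$ with exponential parts of degree at least $s$. The exponential parts of these two operators have the same degrees. So at least half of them have degree at least $s$, and $\operatorname{Irr}_\infty(T-\lambda)\ge sm$. Consequently
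$$\deg\det P\le(3-s)m.$$

On the other hand, Lemmas 1 and 2 show that $\det P$ vanishes to order at least $m$ at each of the $3-s$ zeros of $p$. Equality therefore holds throughout. For every $\lambda$ we obtain the following.

- (A) $\det P$ is a constant times $p^m$. The equality case of Lemma 1 applies to $T-\lambda$ at each finite endpoint.
- (B) $T-\lambda$ is surjective on $x^\nu\Lambda$. Its formal solution space is $S(\lambda)\oplus W^{-1}S^*(\lambda)$, and each summand has dimension $m$.
- (C) $\operatorname{Irr}_\infty(T-\lambda)=sm$.

**Step 5: analytic continuation.** By Lemma 2 and (A), $P=(x-\Omega)^kP_1$, where $P_1$ is a matrix polynomial invertible away from the finite endpoints. Lemma 2, applied to $T-\partial^kP\partial^k$, shows that $(x-\Omega)^k$ divides $F-kP'$. Hence
$$\widetilde\Gamma=\Gamma-\frac{k}{2(x-\Omega)}I$$
has no finite poles except at the endpoints.

The equations (9) hold with $P_1,\widetilde\Gamma$ in place of $P,\Gamma$. So $W$ is analytic on $(a,b)$. Moreover $W$, $W^{-1}$ and every $Z$ commuting with $T$ continue along all paths in $\mathbb C$ that avoid the endpoints.

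By (A) and (C), $T$ and $T^*$ are regular singular at the finite endpoints, and also at $\infty$ if $s=0$. Let $\Phi$ be a Wronskian fundamental matrix of $T$, with first block row $\Phi_0$. Then $W$ and $Z$ are the first blocks of $(W\Phi_0)\Phi^{-1}$ and $(Z\Phi_0)\Phi^{-1}$. The columns of $W\Phi_0$ solve $T^*$, and those of $Z\Phi_0$ solve $T$. Thus $W$ and $Z$ have moderate growth at these points.

Now let
$$\mathcal Z=\{Z\in M_R(\mathcal P):ZT=TZ\}.$$
This space is Galois-stable, and it is finite-dimensional by (9). By (B) and $2\nu\notin\Sigma$, each $Z\in\mathcal Z$ preserves every $S(\lambda)$. Lemma 4(a), applied to $x^{-\nu}Tx^\nu$, shows that the entries of $Z$ lie in $\mathbb C((t))$. By Lemma 4(b) they lie in $\mathbb C[[t]]$.

The entries of all elements of $\mathcal Z$ therefore span the solution space of a rational equation with a full basis of power series solutions at $\infty$. This equation is regular singular there, so the series converge. Thus every branch of every $Z\in\mathcal Z$ is holomorphic at $\infty$.

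It follows that *every single-valued $Z\in\mathcal Z$ is constant*. Indeed, moderate growth makes it meromorphic at the finite endpoints. By (A) and Lemma 4(b) it is holomorphic there, and Liouville's theorem applies.

**Step 6: ratios of entries of $W$ are rational.** For a Galois automorphism $g$, put $Z_g=W^{-1}g(W)$. Then $Z_g\in\mathcal Z$, and $WZ_g$ is symmetric.

Suppose $s\ge1$. There is at most one finite endpoint, so $Z_g$ is single-valued. By Step 5 and (8) it is a constant scalar. Ratios of entries of $W$ are thus Galois-invariant, hence rational.

Suppose $s=0$, and let $g$ be continuation around $a$. Let $f$ be holomorphic at $a$ with $Tf=\lambda f$. Then $Wf$ solves $T^*-\lambda$. By Lemma 1, $(g(W)-W)f$ is $W$ times a holomorphic function. So $Z_gf$ is holomorphic at $a$.

By Lemma 4(a) there are $R$ such $f$ that are independent over $\mathbb C((x-a))$. Here we use that formal eigenvectors converge, since each $T-\lambda$ is regular singular. Hence $Z_g$ is meromorphic at $a$. It is also holomorphic at $\infty$, so it is single-valued, and again it is a constant scalar.

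The same argument applies at $b$. Ratios of entries of $W$ are therefore single-valued, and by moderate growth they are rational.

**Step 7: the scalar factor.** Write $W=wQ$, where $Q$ is a real matrix polynomial whose entries have no common zero, and $w>0$. Both $W$ and $W^{-1}$ continue holomorphically away from the endpoints. So $w$ has no zeros or singularities there, and $\det Q$ has no zeros there.

By (9), $\det W$ has rational logarithmic derivative, and hence so does $w$. By moderate growth, its poles at the endpoints are simple. Thus
$$w=e^{-q}\prod_\zeta|x-\zeta|^{\alpha_\zeta}$$
for a real polynomial $q$. By (B), $\operatorname{Irr}_\infty T=m\deg q$, so (C) gives $\deg q=s$. Finiteness of the moments gives $\alpha_\zeta>-1$ and the required sign of $q$.

Hence $W$ is admissible, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 3

Both weights satisfy $f^TWf=w_1u^2+w_2v^2$, where $(u,v)=(f_1,xf_1+f_2)$. In these coordinates
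$$V_n=\{(u,v):\deg u\le n,\ \deg(v-xu)\le n\}.$$
Let $\Pi_n$ denote the scalar polynomials of degree at most $n$.

**(a)** Here $w_1=e^{-x^2+2x}$ and $w_2=e^{-x^2-2x}$. On $(-\infty,\Omega)$, the integral operator has range $V_N$ and is invertible on $V_N$. So $T$ preserves $V_N$, and its coefficients are polynomials.

Write $T=(T_{ij})$ in the coordinates $(u,v)$. Formal symmetry gives $w_1T_{12}=T_{21}^*w_2$. Since $w_1/w_2=e^{4x}$ is not rational, $T_{12}=T_{21}=0$. Each $T_{ii}$ is symmetric on polynomials for $w_i$ on $(-\infty,\Omega)$. It is also symmetric on $\mathbb R$, because formal symmetry is a polynomial identity and $w_i$ is Gaussian.

The diagonal operator $T$ preserves the intersections of $V_N$ with the two axes, and the projections of $V_N$ onto them. Thus $T_{ii}$ preserves $\Pi_{M-1}\subset\Pi_M$, where $M=N$ for $i=1$ and $M=N+1$ for $i=2$.

The orthogonal polynomial of degree $M$ for $w_i$ is therefore an eigenvector of $T_{ii}$, with some eigenvalue $\lambda_i$. The space $(T_{ii}-\lambda_i)\Pi_M$ lies in $\Pi_{M-1}$. It is invariant under the operator $K$ belonging to $w_i$ and $M$, so it is zero by Lemma 3.

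Since $\operatorname{ord}T_{ii}\le M$, we get $T_{ii}=\lambda_i$. Finally, $(x^N,x^{N+1})\in V_N$ forces $\lambda_1=\lambda_2$.

**(b)** Here $w_1=w_2=1$ and $\det W=1$, so $W$ is admissible. Its exponents are $(0,0)$ at $\pm1$ and $(-2,2)$ at $\infty$, so $\kappa=4$. Theorem 2(a) with $k=2$ gives a space of dimension at least 3. A constant matrix symmetric for every $W(x)$ is scalar, so this space contains an operator of positive order.

Suppose $W$ were bispectral. The operators having its orthogonal polynomials as eigenfunctions form an algebra closed under adjoints [GT]. There would then be a real symmetric one, $A=(A_{ij})$ in the coordinates $(u,v)$, of positive order. It has polynomial coefficients and preserves every $V_n$.

Call a scalar operator *level* if it does not raise degrees. This property is preserved by $*$. A symmetric scalar operator $x^z\mapsto\sum_j c_j(z)x^{z+j}$ for Lebesgue measure satisfies
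$$c_j(z)=c_j(-z-j-1).\tag{11}$$

Applying $A$ to vectors $(0,v)$ shows that $A_{12}$ and $A_{22}-xA_{12}$ are level. The mutually adjoint operators $A_{12}$ and $A_{21}$ are then both level. So they are diagonal in the Legendre basis, and they are equal.

The polynomial $c_0$ of $A_{12}$ equals the polynomial $c_1$ of $A_{22}$. By (11) it is invariant under two different reflections, so it is a constant $c$. Thus $A_{12}=A_{21}=c$, and $B_2=A_{22}-cx$ is level and symmetric.

Applying $A$ to vectors $(u,xu)$ shows that
$$B_1=A_{11}+cx\qquad\text{and}\qquad c+cx^2+B_2x-xB_1$$
are level. Hence $c=0$, and the Legendre eigenvalues $b_i(n)$ of $B_i$ satisfy $b_2(n+1)=b_1(n)$. By (11), the polynomial $b_1$ is invariant under both $z\mapsto-z-1$ and $z\mapsto-z-3$. So $b_1=b_2$ is constant, and $A$ is a scalar. This is a contradiction. ∎
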